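\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}\newcommand{\E}{\mathbf E}\newcommand{\D}{\mathcal D}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\RE}{Re}

\begin{document}
\title{Functional equations of Selberg and Ruelle zeta functions:\\ non-flat twists and root numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen Spilioti's functional equations for the twisted zeta functions of a compact hyperbolic manifold of odd dimension $d$. For $d=3$, we replace flatness of the twist by the complex Bogomolny equation, and we construct solutions whose Euler factors do not come from representations. For every $d$, we evaluate the constant in the functional equation of the Ruelle zeta function. It equals $1$ if $d\geq5$, and it is a power of the exponentiated Chern--Simons invariant of the manifold if $d=3$.
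\end{abstract}

\section{Introduction}

Let $d=2n+1\geq3$, $G=\Spin(d,1)$, $K=\Spin(d)$ and $M=\Spin(d-1)$. We fix a discrete, torsion-free, cocompact subgroup $\Gamma\subset G$ and put $X=\Gamma\backslash\HH^d$. Each $\gamma\in\Gamma-\{e\}$ is conjugate in $G$ to $m_\gamma a_\gamma$, where $m_\gamma\in M$ and $a_\gamma$ is the translation of length $l(\gamma)$ along a fixed oriented geodesic.

A \emph{twist} is a triple $\E=(E,\nabla,\Phi)$, where $E\to X$ is a complex vector bundle of rank $N$, $\nabla$ is a connection with curvature $F$, and $\Phi$ is a smooth endomorphism of $E$. No unitarity is assumed. We put $\E^-=(E,\nabla,-\Phi)$. For $x$ on the axis of $\gamma$, the segment from $\gamma x$ to $x$ projects to a closed geodesic. Let $h_\gamma$ be the monodromy along it of the equation
\begin{equation}\label{ode}
\nabla_{d/dt}f+\Phi f=0,
\end{equation}
where $t$ is arc length. For a representation $\sigma$ of $M$ and $\RE(s)\gg0$, we set
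\begin{align*}
Z(s;\sigma,\E)&=\prod_{[\gamma]\text{ prime}}\prod_{k\geq0}\det\Big(\Id-h_\gamma\otimes\sigma(m_\gamma)\otimes S^k\big(\Ad(m_\gamma a_\gamma)|_{\overline{\mathfrak n}}\big)e^{-(s+n)l(\gamma)}\Big),\\
R(s;\sigma,\E)&=\prod_{[\gamma]\text{ prime}}\det\big(\Id-h_\gamma\otimes\sigma(m_\gamma)e^{-sl(\gamma)}\big),
\end{align*}
where $\overline{\mathfrak n}$ is the negative root space. The twist is \emph{flat} if $F=0$ and $\Phi=0$. Then $h_\gamma=\chi(\gamma)$ for a representation $\chi$ of $\Gamma$, and we recover the usual twisted zeta functions.

For unitary $\chi$, functional equations were obtained by Fried \cite{Fr} and by Bunke and Olbrich \cite{BO}. Their connection with eta invariants goes back to Millson \cite{Mi}. Using M\"uller's trace formula \cite{Mu}, Spilioti \cite{Sp1,Sp2} treated arbitrary $\chi$, with constants expressed by eta invariants of non-self-adjoint Dirac operators. Later work on non-unitary twists covers surfaces, orbisurfaces and the value at zero; see \cite{FP,JSS} and the survey \cite{Sp3}. All these twists are flat. For a general connection, the methods of \cite{DZ} give a meromorphic continuation, but no functional equation.

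We call a twist \emph{admissible} if it is flat, or if $d=3$ and the complex Bogomolny equation
\begin{equation}\label{bog}
F=i*\nabla\Phi
\end{equation}
holds for one of the two orientations of $X$. If $\E$ is admissible, so is $\E^-$.

We now state the results. Let $w$ be the non-trivial element of the restricted Weyl group, $P_\sigma$ the Plancherel polynomial, and
\[
q_\sigma(z)=-4\pi\int_0^zP_\sigma(r)\,dr.
\]
Let $\sigma_\pm$ be the half-spin representations of $M$. There is a unique virtual representation $\tau(\sigma)$ of $K$ with $\sigma-w\sigma=(\sigma_+-\sigma_-)\tau(\sigma)|_M$. For a bundle $V$ with unitary connection, let $\ee(V)=\exp\pi i(\eta+\dim\ker)$, evaluated for the Dirac operator coupled to $V$. In Section 4 we extend $\ee$ holomorphically to all connections.

\begin{theorem}\label{T1}
Let $\E$ be admissible. For every $\sigma$, the function $Z(s;\sigma,\E)$ is meromorphic on $\C$ and
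\begin{equation}\label{FE}
\frac{Z(s;\sigma,\E)}{Z(-s;w\sigma,\E^-)}=\ee(E\otimes E_{\tau(\sigma)})\exp\int_X\tr q_\sigma(s+\Phi)\,dx.
\end{equation}
\end{theorem}

If $w\sigma=\sigma$, the \emph{root number} $\ee(E\otimes E_{\tau(\sigma)})$ is $1$. If in addition $\E$ is flat, \eqref{FE} is \cite[Theorem 1]{Sp2}. For the Ruelle zeta function, the root number can always be evaluated.

\begin{theorem}\label{T2}
Let $\E$ be admissible and $b_d=(-1)^{n+1}2\pi(d+1)/\Vol(S^d)$. Then
\[
\frac{R(s;\sigma,\E)}{R(-s;w\sigma,\E^-)}=\varepsilon\,\exp\Big(b_d\dim\sigma\int_X\tr(s+\Phi)\,dx\Big),
\]
where
\begin{enumerate}
\item $\varepsilon=1$ if $d\geq5$;
\item $\varepsilon=\varpi(X)^{2kN}$ if $d=3$ and $\sigma=\sigma_+^{2k}$, $k\in\frac12\Z$. Here $\varpi(X)$ is the exponentiated Chern--Simons invariant \eqref{CS}.
\end{enumerate}
\end{theorem}

In particular, for $d\geq5$ and all $\sigma$ and $\chi$, the super Ruelle zeta function $R^s(s)=R(s;\sigma,\chi)/R(s;w\sigma,\chi)$ satisfies
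\[
R^s(s)R^s(-s)=1.
\]
So the eta factor in \cite[Theorem 2]{Sp2} is trivial for $d\geq5$. For $d=3$, it depends on $\chi$ only through $\dim\chi$.

The last theorem shows that \eqref{bog} gives new Euler products. For $d=3$, call $\E$ \emph{classical} if there are representations $\chi_j$ of $\Gamma$, $k_j\in\frac12\Z$ and $\lambda_j\in\C$ such that, for all $\gamma\neq e$, $h_\gamma$ has the characteristic polynomial of
\[
\bigoplus_j\chi_j(\gamma)\,\sigma_+(m_\gamma)^{2k_j}e^{-\lambda_jl(\gamma)}.
\]

\begin{theorem}\label{T3}
There are infinitely many compact hyperbolic $3$-manifolds each of which carries infinitely many admissible twists of rank two that have $F\neq0$ and are not classical.
\end{theorem}

Such twists are necessarily non-unitary. Indeed, \eqref{bog} and the Bianchi identity give $d_\nabla*\nabla\Phi=0$, and for unitary $\nabla$ this forces $\nabla\Phi=0$. Our non-flat results are confined to $d=3$, and we do not prove that admissibility is necessary for \eqref{FE}.

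Several ingredients come from elsewhere. The use of \eqref{ode} for monopoles is due to Hitchin \cite{Hi} and, on $\HH^3$, to Atiyah \cite{At2}. The explicit resolvent in Lemma \ref{param} is a form of the known Huygens property of self-dual gauge fields; compare \cite{At1,Gu}. Tensoring with representations of $G$ was used for zeta functions by Wotzke \cite{Wo}. For $d=3$ and trivial $\chi$, the relevant eta invariants were related to the Chern--Simons invariant by Park \cite{Pa}. The main new step is Lemma \ref{orbit}, which evaluates the orbital integrals exactly although the holonomy of a loop is not a homotopy invariant.

Sections 2 and 3 contain the preliminaries, and Section 4 treats the eta invariant. In Section 5 we prove determinant formulas. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 6, 7 and 8.

\section{Preliminaries}

\subsection{Representation rings}

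Let $A$ be the group of translations containing the $a_\gamma$, and let $y$ be its character with $y(a_\gamma)=e^{-l(\gamma)/2}$. Put $\mathcal R=R(M)[y,y^{-1}]$, with $wy=y^{-1}$. Restriction to $MA$ maps the ring $R(G)$ of finite-dimensional virtual representations to $w$-invariant elements of $\mathcal R$. Let $S,S'$ be the half-spin representations of $G$. We label $\sigma_\pm$ so that
\begin{equation}\label{spin}
S=\sigma_+y+\sigma_-y^{-1},\qquad S'=\sigma_+y^{-1}+\sigma_-y.
\end{equation}
Then $w\sigma_+=\sigma_-$. We write $\Lambda^p$ for the representation of $M$ on $\Lambda^p\C^{2n}$.

\begin{lem}\label{gen}
Every $\sigma\in R(M)$ can be written in $\mathcal R$ as a finite sum $\sum_{j\in\Z}y^j(\varrho_j+\varrho_j'\sigma_+)$ with $\varrho_j,\varrho'_j\in R(G)$. Moreover, $\tau(\sigma)=\sum_j\varrho_j'|_K$.
\end{lem}
\begin{proof}
Let $\mathcal A\subset\mathcal R$ be the subring generated by $R(G)$ and $y^{\pm1}$. It contains every $\Lambda^p$, because
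\[
\sum_pt^p\Lambda^p\C^{d+1}=(1+ty^2)(1+ty^{-2})\sum_pt^p\Lambda^p.
\]
Hence it contains $\sigma_+\sigma_-=\Lambda^{n-1}+\Lambda^{n-3}+\cdots$. By \eqref{spin}, both $\sigma_-$ and $\sigma_+^2$ lie in $\mathcal A+\mathcal A\sigma_+$. So this set is a ring containing the generators $\Lambda^p,\sigma_\pm$ of $R(M)$. Setting $y=1$ gives the formula for $\tau(\sigma)$. This element is unique because $R(K)$ injects into the integral domain $R(M)$.
\end{proof}

\subsection{Homogeneous and flat bundles}

For $\tau\in R(K)$, let $E_\tau$ be the locally homogeneous bundle with its canonical unitary connection. For a representation $\varrho$ of $G$, let $E^\flat_\varrho$ be the flat bundle of $\varrho|_\Gamma$. It is isomorphic to $E_{\varrho|K}$, and
\begin{equation}\label{MM}
\nabla^\flat_v=\nabla_v+\varrho(v).
\end{equation}
Here tangent vectors are regarded as elements of $\mathfrak p\subset\mathfrak g=\mathfrak k\oplus\mathfrak p$, and $\varrho(v)$ is Hermitian \cite{MM}. In particular, $E_{S|K}$ is the spinor bundle, with Clifford multiplication $c(v)=2S(v)$, $c(v)^2=|v|^2$. The flat connections of $S$ and $S'$ are $\nabla\pm\frac12c$.

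\subsection{The Plancherel polynomial}

We normalize $P_\sigma$ as in \cite[Section 2]{Sp2} and extend it additively to $R(M)$. The polynomial $q_\sigma$ is real and odd. For $d=3$ and $\sigma=\sigma_+^{2k}$,
\begin{equation}\label{q3}
q_\sigma(z)=\frac1\pi\Big(\frac{z^3}3-k^2z\Big).
\end{equation}
We use three known facts. First, by \cite[Lemma 6.1]{Sp2}, which is taken from \cite{BO},
\begin{equation}\label{euler}
\sum_{p=0}^{2n}(-1)^pq_{\sigma\Lambda^p}(z-n+p)=b_d\dim\sigma\cdot z.
\end{equation}
(That lemma gives the derivative of \eqref{euler}, and both sides are odd.) Second, for the trivial twist,
\begin{equation}\label{known}
\frac{Z'}Z(s;\sigma)+\frac{Z'}Z(-s;w\sigma)=\Vol(X)q_\sigma'(s);
\end{equation}
see \cite{BO} or \cite[Section 5]{Sp2}. For the third, let $\Delta=-\operatorname{trace}\nabla^2$ be the connection Laplacian of $E$, and put
\[
A_\E(s)=\Delta-n^2+(s+\Phi)^2.
\]
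If $\E$ is flat, then by \cite[Theorem 7.8]{Sp2}, with the zeta-regularized determinant,
\begin{equation}\label{flatdet}
Z(s;1,\E)=\det A_\E(s)\,\exp\big(\tfrac12N\Vol(X)q_1(s)\big).
\end{equation}

\section{The dynamical zeta functions}

We lift $\E$ to $\HH^d$. Let $W(x,x')\colon E_{x'}\to E_x$ be the solution operator of \eqref{ode} along the geodesic from $x'$ to $x$. Since $X$ is compact, $\|W(x,x')\|\leq e^{Cd(x,x')}$. Hence the Euler products converge for $\RE(s)\gg0$, and
\begin{equation}\label{log}
\log Z(s;\sigma,\E)=-\sum_{[\gamma]\neq e}\frac{l(\gamma_0)}{l(\gamma)}\,\frac{\tr h_\gamma\,\tr\sigma(m_\gamma)}{\delta(\gamma)}\,e^{-sl(\gamma)}.
\end{equation}
Here $\gamma_0$ generates the centralizer $\Gamma_\gamma$, and $\delta(\gamma)=e^{nl(\gamma)}\det(\Id-\Ad(m_\gamma a_\gamma)|_{\overline{\mathfrak n}})$. The series and its derivatives decay exponentially as $s\to+\infty$. Expanding $\delta(\gamma)$ in exterior powers gives
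\begin{equation}\label{RZ}
R(s;\sigma,\E)=\prod_{p=0}^{2n}Z(s-n+p;\sigma\Lambda^p,\E)^{(-1)^p}.
\end{equation}
We extend $Z$ multiplicatively to $\mathcal R$ by $Z(s;\sigma y^j,\E)=Z(s+j/2;\sigma,\E)$. Let $\E\otimes\varrho$ be the tensor product of $\E$ with $E_\varrho^\flat$. It is admissible if $\E$ is, and \eqref{log} gives
\begin{equation}\label{transl}
Z(s;\alpha\varrho,\E)=Z(s;\alpha,\E\otimes\varrho),\qquad\alpha\in\mathcal R.
\end{equation}

Now let $d=3$. For an oriented orthonormal frame $(v,e_1,e_2)$, put $L(v)=\C v+\C(e_1+ie_2)$. This plane contains $e+i\,v\times e$ for every $e\perp v$.

\begin{lem}\label{var}
Assume \eqref{bog}. Let $a,b$ be the initial and final unit tangents of the geodesic from $x'$ to $x\neq x'$. For $\zeta'\in L(a)$ and $\zeta\in L(b)$,
\[
\nabla_{(\zeta,\zeta')}W(x,x')=-\langle\zeta,b\rangle\Phi(x)W+\langle\zeta',a\rangle W\Phi(x'),
\]
where the metric is extended complex bilinearly.
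\end{lem}
\begin{proof}
For vectors tangent to the geodesic $\beta\colon[0,r]\to\HH^3$, this is \eqref{ode}. For a normal variation with Jacobi field $J$, differentiating \eqref{ode} shows that the derivative of $W$ is
\[
\int_0^rW(x,\beta(t))\big(F(\dot\beta,J)-\nabla_J\Phi\big)W(\beta(t),x')\,dt.
\]
This is complex linear in $J$. In a parallel frame, $J(t)=(\sinh(r-t)\zeta'+\sinh(t)\zeta)/\sinh r$. So $J$ is everywhere a multiple of $e_1+ie_2$, and $\dot\beta\times J=-iJ$. By \eqref{bog}, $F(\dot\beta,J)=i\nabla_{\dot\beta\times J}\Phi=\nabla_J\Phi$, and the integral vanishes.
\end{proof}

\section{The eta invariant of the twisted Dirac operator}

For a bundle $V$ with connection $\nabla$, let $\D=\sum_jc(e_j)\nabla_{e_j}$ act on $V$-valued spinors. If $\nabla$ is unitary, then $-i\D$ is self-adjoint, and we write $\xi(\nabla)$ for its reduced eta invariant $\frac12(\eta+\dim\ker)$. For any two connections, let $\cs(\nabla_0,\nabla_1)$ be the integral over $[0,1]$ of the Chern character form of the linear interpolation on $X\times[0,1]$.

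A $G$-invariant form on $\HH^d$ has components only in degrees $0$ and $d$. Hence the $\widehat A$-form of $X$ is $1$, and by \cite{APS},
\[
\xi(\nabla_1)-\xi(\nabla_0)\equiv\int_X\cs(\nabla_0,\nabla_1)\pmod\Z
\]
for unitary connections. All integrals of transgression forms are taken with the orientation for which this holds. For arbitrary $\nabla$ we can therefore define
\begin{equation}\label{edef}
\ee(V,\nabla)=\exp2\pi i\Big(\xi(\nabla_0)+\int_X\cs(\nabla_0,\nabla)\Big),
\end{equation}
independently of the unitary connection $\nabla_0$. This is holomorphic in $\nabla$ and multiplicative in direct sums, so it extends to virtual bundles. Changing the connection on one factor $V'$ of a tensor product from $\nabla_0$ to $\nabla_1$ multiplies $\ee(V\otimes V')$ by
\begin{equation}\label{change}
\exp2\pi i\int_X\ch(V)\wedge\cs(\nabla_0,\nabla_1).
\end{equation}

\begin{lem}\label{real}
For $\varrho\in R(G)$ there is $c_\varrho\in\R$ such that, for all $(E,\nabla)$,
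\[
\ee(E\otimes E^\flat_\varrho)=\ee(E\otimes E_{\varrho|K})\,e^{c_\varrho N\Vol(X)}.
\]
\end{lem}
\begin{proof}
Let $\omega$ be the parallel one-form $v\mapsto\varrho(v)$ in \eqref{MM}. The curvature of $\nabla+t\omega$ is $(t^2-1)\omega\wedge\omega$. The transgression form is odd and $G$-invariant, so it has degree $d$. It is thus a real multiple of $i^{n+1}\tr\omega^{2n+1}$. Since $\omega$ has Hermitian values, complex conjugation reverses the order of the factors and multiplies $\tr\omega^{2n+1}$ by $(-1)^n$. So the transgression form is imaginary, and \eqref{change} applies.
\end{proof}

An operator $\pm\D+(\text{order zero})$ has its spectrum in a vertical strip. We define its zeta-regularized determinant by a spectral cut in the open left half-plane, with $\arg(\pm i)=\pm\pi/2$, and as $0$ if the operator is not invertible. This determinant is independent of the cut and holomorphic in holomorphic families \cite{KV,BK}.

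\begin{prop}\label{phase}
There is a polynomial $q$, depending only on $d$ and with $q(0)=0$, such that for every admissible twist
\[
\det(s+\Phi+\D)=\ee(E)\exp\Big(\int_X\tr q(s+\Phi)\,dx\Big)\det(-s-\Phi-\D).
\]
\end{prop}
\begin{proof}
We first drop admissibility, and assume that $\nabla$ is unitary and $\Psi=-i(s+\Phi)$ is Hermitian. Put $Q_u=-i\D+u\Psi$. Separating the positive and negative eigenvalues gives
\[
\det(iQ_1)=e^{2\pi i\xi(Q_1)}\det(-iQ_1).
\]
Let $a(Q_u^2)$ be the coefficient of $t^{-1/2}$ in the heat kernel of $Q_u^2$ on the diagonal. The variation formula for the eta invariant \cite{APS,Gi} yields
\begin{equation}\label{off}
\det(iQ_1)=\ee(E)\exp\Big(-2i\sqrt\pi\int_0^1\!\!\int_X\tr\big(\Psi\,a(Q_u^2)\big)dx\,du\Big)\det(-iQ_1).
\end{equation}
The coefficient $a$ is a polynomial in the jets of $\nabla$ and $\Psi$. An arbitrary pair $(\nabla,\Phi)$ is the value at $z=i$ of a family $(\nabla_0+z\omega,\Phi_0+z\Phi_1)$, where $\nabla_0$ is unitary and $\omega,\Phi_0,\Phi_1$ are skew-Hermitian. Both sides of \eqref{off} are entire in $(z,s)$, and they agree on $\R\times i\R$. Hence \eqref{off} holds for every twist and every $s$.

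If $d\geq5$, an admissible twist is locally trivial. So the exponent in \eqref{off} is $N\Vol(X)q(s)$ with $q$ as required. If $d=3$, let $\widetilde\Delta$ be the Laplacian of the connection $\nabla_v+iu\,c(v)\Psi$, and put $c(F)=\sum_{j<k}c(e_j)c(e_k)F(e_j,e_k)$. The Lichnerowicz formula gives
\[
Q_u^2=\widetilde\Delta-\tfrac32-c(F)-2u^2\Psi^2,\qquad a(Q_u^2)=(4\pi)^{-3/2}\big(\tfrac12+c(F)+2u^2\Psi^2\big).
\]
The spinor trace of $c(F)$ is zero. So the assertion holds with $q(z)=(z^3/3-z/4)/\pi$.
\end{proof}

\section{The determinant formula}

\subsection{The scalar case in dimension three}

In this subsection $d=3$. For $r=d(x,x')$ we put
\[
G_s(x,x')=\frac{e^{-sr}}{4\pi\sinh r}W(x,x').
\]
The \emph{regular part} of a kernel at $x'$ is the limit as $x\to x'$ of the kernel minus $1/(4\pi r)$, where $E$ is trivialized by radial parallel transport from $x'$. The regular part of $G_s$ is $-(s+\Phi)/4\pi$.

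\begin{lem}\label{param}
Let $s$ be real and large.
\begin{enumerate}
\item For every twist, $A_\E(s)^{-1}$ has regular part $-(s+\Phi)/4\pi+O(s^{-2})$. This is uniform on $X$, and remains uniform when $\Phi$ is replaced by $u\Phi$, $|u|\leq1$.
\item If \eqref{bog} holds, the kernel of $A_\E(s)^{-1}$ is $\sum_{\gamma\in\Gamma}G_s(x,\gamma x')$.
\end{enumerate}
\end{lem}
\begin{proof}
The operator is invertible by G\aa rding's inequality. Use polar coordinates about $x'$, with outward unit vector $v$. Let $\Delta^\perp$ be the connection Laplacian on the sphere of radius $r$. Then
\[
(\Delta-1)\frac f{\sinh r}=\frac{-\nabla_v^2f+\Delta^\perp f}{\sinh r}.
\]
For $f=e^{-sr}W$ we have $\nabla_v^2f=((s+\Phi)^2-\nabla_v\Phi)f$. Therefore
\begin{equation}\label{defect}
A_\E(s)G_s=\delta_{x'}+\frac{e^{-sr}}{4\pi\sinh r}\,\mathcal N,\qquad\mathcal N=(\nabla_v\Phi)W+\Delta^\perp W.
\end{equation}

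Assume \eqref{bog}. By Lemma \ref{var}, $(\nabla_{e_1}+i\nabla_{e_2})W=0$ on each sphere. Taking the covariant derivative along the sphere in the direction $e_1-ie_2$, we get
\[
0=-\Delta^\perp W+iF(e_1,e_2)W=-\mathcal N.
\]
The sum over $\Gamma$ converges for large $s$, so (2) follows.

For (1), we work in the radial trivialization, where
\[
W=1-r\Phi(x')+\tfrac12r^2\big(\Phi(x')^2-\nabla_v\Phi(x')\big)+O(r^3),
\]
smoothly in $(r,v)$. The connection form is $O(r)$. So is its divergence on the spheres, since its linear term is given by a skew form. Linear functions of $v$ have eigenvalue $2$ on the unit sphere. Hence $\Delta^\perp W=-\nabla_v\Phi(x')+O(r)$, and $\mathcal N=O(r)$.

Let $\widehat G_s$ be $G_s$ multiplied by a fixed cutoff function of $r$, equal to $1$ near $0$ and supported below the injectivity radius. By \eqref{defect}, $A_\E(s)\widehat G_s=1+K_s$ on $X$, with $|K_s(x,x')|\leq Ce^{-sr/2}$. So $K_s$ has norm $O(s^{-3})$ on $L^\infty$, and $(1+K_s)^{-1}K_s$ has a uniformly bounded kernel. Since $\int|\widehat G_s(x,x')|dx'=O(s^{-2})$, the kernel of
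\[
A_\E(s)^{-1}-\widehat G_s=-\widehat G_s(1+K_s)^{-1}K_s=-A_\E(s)^{-1}K_s
\]
is $O(s^{-2})$. It is continuous, because $x\mapsto A_\E(s)^{-1}(x,\cdot)$ and $x'\mapsto K_s(\cdot,x')$ are continuous with values in $L^2$. For the first map, this follows from the Sobolev embedding $H^2\subset C^{1/2}$.
\end{proof}

\begin{lem}\label{orbit}
Assume \eqref{bog}. For $\gamma\neq e$ and large $s$,
\[
\int_{\Gamma_\gamma\backslash\HH^3}\tr\big(2(s+\Phi(x))G_s(x,\gamma x)\big)dx=\frac{l(\gamma_0)}{\delta(\gamma)}\tr h_\gamma\,e^{-sl(\gamma)}.
\]
\end{lem}
\begin{proof}
Put $\ell(x)=d(x,\gamma x)$, and regard $h(x)=W(x,\gamma x)$ as an endomorphism of $E_x$. Let $a,b\in T_x\HH^3$ be the initial and final unit tangents of the geodesic from $\gamma x$ to $x$, the first being moved to $x$ by $\gamma^{-1}$. Then $\operatorname{grad}\ell=b-a$. Consider the complex vector field
\[
\zeta=b-a+i\,a\times b.
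\]
Its component normal to $a$ is $e+i\,a\times e$, with $e=b-\langle a,b\rangle a$. Its component normal to $b$ is $e'+i\,b\times e'$, with $e'=\langle a,b\rangle b-a$. Thus $\zeta\in L(a)\cap L(b)$. Lemma \ref{var} applies to the variation $(\zeta,\gamma_*\zeta)$ of $(x,\gamma x)$ and gives
\begin{equation}\label{exact}
\zeta\big(e^{-s\ell}\tr h\big)=-(\zeta\ell)\,e^{-s\ell}\tr\big((s+\Phi)h\big),\qquad\zeta\ell=|\operatorname{grad}\ell|^2.
\end{equation}

Let $(r,z,\vartheta)$ be cylindrical coordinates about the axis of $\gamma$, and let $\theta$ be the rotation angle of $\gamma$. Then $\delta(\gamma)=2\cosh l(\gamma)-2\cos\theta$ and
\[
\cosh\ell=\cosh^2r\cosh l(\gamma)-\sinh^2r\cos\theta.
\]
Off the axis we may therefore use the coordinates $(\ell,z,\vartheta)$, in which
\[
dx=\sinh r\cosh r\,dr\,dz\,d\vartheta=\delta(\gamma)^{-1}\sinh\ell\,d\ell\,dz\,d\vartheta.
\]
The field $\zeta$ is invariant under translations in $z$ and $\vartheta$, so
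\[
\zeta/(\zeta\ell)=\partial_\ell+f_1(\ell)\partial_z+f_2(\ell)\partial_\vartheta.
\]
The level sets of $\ell$ in $\Gamma_\gamma\backslash\HH^3$ are tori of $dz\,d\vartheta$-measure $2\pi l(\gamma_0)$, and the last two terms integrate to zero over them. By \eqref{exact}, the integral in the lemma equals
\[
-\frac1{2\pi\delta(\gamma)}\int_{l(\gamma)}^\infty\frac d{d\ell}\Big(\iint e^{-s\ell}\tr h\,dz\,d\vartheta\Big)d\ell.
\]
On the axis $\tr h=\tr h_\gamma$, which gives the result.
\end{proof}

\begin{prop}\label{scalar}
In every odd dimension, and for every admissible $\E$, the function $Z(s;1,\E)$ is entire and satisfies \eqref{FE}. Moreover, for large $s$,
\begin{equation}\label{high}
\partial_s^{d+1}\log Z(s;1,\E)=\Tr\partial_s^d\big(A_\E'(s)A_\E(s)^{-1}\big).
\end{equation}
\end{prop}
\begin{proof}
For flat twists, all assertions follow from \eqref{flatdet}, since $q_1$ is odd of degree $d$. So let $d=3$.

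For a smooth endomorphism $U$ of $E$, put $T_U=(\Delta-1+U)^{-1}$ when this exists. It is a Hilbert--Schmidt operator. Fix a large constant $U_0$. Then $T_U-T_{U_0}=-T_U(U-U_0)T_{U_0}$ is of trace class, and its kernel is continuous as in Lemma \ref{param}. Hence $T_U$ has a regular part $g_U$. With the Hilbert--Schmidt determinant $\det_2$, we define the entire function
\[
\mathfrak d(U)={\det}_2\big(1+(U-U_0)T_{U_0}\big)\exp\int_X\tr\big((U-U_0)g_{U_0}\big)dx.
\]
The logarithmic derivative of the first factor in the direction $\dot U$ is $\Tr(\dot U(T_U-T_{U_0}))$. So that of $\mathfrak d$ is
\begin{equation}\label{dd}
\int_X\tr(\dot Ug_U)\,dx.
\end{equation}

Take $U=(s+\Phi)^2$. We insert Lemma \ref{param}(2) into \eqref{dd}, group the terms $\gamma\neq e$ into conjugacy classes, and apply Lemma \ref{orbit} and \eqref{log}. This gives
\[
\partial_s\log\mathfrak d\big((s+\Phi)^2\big)=-\frac1{2\pi}\int_X\tr(s+\Phi)^2dx+\partial_s\log Z(s;1,\E).
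\]
Three further differentiations give \eqref{high}. Now put
\[
f(s,u)=\mathfrak d\big((s+u\Phi)^2\big)\exp\Big(\frac1{6\pi}\int_X\tr(s+u\Phi)^3dx\Big).
\]
The preceding identity, applied to $\E$ and $\E^-$, shows that
\[
f(s,1)=C_+Z(s;1,\E),\qquad f(s,-1)=C_-Z(s;1,\E^-)
\]
with non-zero constants $C_\pm$. In particular, both zeta functions are entire. By \eqref{dd} and Lemma \ref{param}(1), as $s\to+\infty$,
\[
\partial_u\log f(s,u)=\int_X\tr\Big(2\Phi(s+u\Phi)\Big(g_{(s+u\Phi)^2}+\frac{s+u\Phi}{4\pi}\Big)\Big)dx=O(s^{-1})
\]
uniformly for $|u|\leq1$. Both zeta functions tend to $1$, so $C_+=C_-$. Finally,
\[
\frac{f(s,1)}{f(-s,-1)}=\exp\Big(\frac1{3\pi}\int_X\tr(s+\Phi)^3dx\Big),
\]
which is \eqref{FE} by \eqref{q3}.
\end{proof}

\subsection{The half-spin representations}

\begin{prop}\label{dirac}
In every odd dimension, and for every admissible $\E$,
\[
Z(s;\sigma_\pm,\E)=\det(s+\Phi\pm\D).
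\]
\end{prop}
\begin{proof}
Let $\Delta_0$ be the connection Laplacian on $E$-valued spinors. By \eqref{MM}, the Laplacian of $E\otimes E_S^\flat$ is $\Delta_0-\D-d/4$. By the Lichnerowicz formula, $\Delta_0=-\D^2+d(d-1)/4+c(F)$. Hence
\[
A_{\E\otimes S}(s)=(s+\Phi)^2-(\D+\tfrac12)^2+c(F).
\]
Admissibility implies $c(F)=\pm[\D,\Phi]$. For flat twists both sides vanish, and for $d=3$ this follows from \eqref{bog} and $c(e_1)c(e_2)=\pm i\,c(e_3)$. So $A=A_{\E\otimes S}(s)$ equals $B_1B_2$, where $B_1,B_2$ are the operators
\[
s+\tfrac12+\Phi+\D,\qquad s-\tfrac12+\Phi-\D
\]
in one of the two orders. We obtain $A'A^{-1}=B_1(B_2^{-1}B_1^{-1})+B_1^{-1}$. After $d$ differentiations, every term has order at most $-d-1$, so its factors can be permuted cyclically under the trace. Thus
\[
\Tr\partial_s^d(A'A^{-1})=-d!\,\big(\Tr B_1^{-d-1}+\Tr B_2^{-d-1}\big).
\]
The same holds for $S'$, with the shifts $\pm\frac12$ interchanged. Put
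\[
t_\pm(s)=\Tr(s+\Phi\pm\D)^{-d-1},\qquad r_\pm(s)=\partial_s^{d+1}\log Z(s;\sigma_\pm,\E)+d!\,t_\pm(s).
\]
By \eqref{high}, \eqref{transl} and \eqref{spin}, for large $s$,
\[
r_+(s+\tfrac12)+r_-(s-\tfrac12)=0=r_+(s-\tfrac12)+r_-(s+\tfrac12).
\]
So $r_\pm$ have period $2$. The operator $\Phi\pm\D$ is a bounded perturbation of a skew-adjoint elliptic operator of first order. By Weyl's law, the trace norm of $(s+\Phi\pm\D)^{-d-1}$ is therefore $O(s^{-1})$. Hence $r_\pm(s)\to0$ as $s\to+\infty$, and $r_\pm=0$.

For large $s$ and $d<\RE(z)<d+1$, the beta integral gives
\[
\Tr(s+\Phi\pm\D)^{-z}=\frac{d!}{\Gamma(z)\Gamma(d+1-z)}\int_0^\infty u^{d-z}t_\pm(s+u)\,du.
\]
Since $r_\pm=0$, the function $t_\pm$ decays exponentially. So the right-hand side is holomorphic for $\RE(z)<d+1$. Its derivative at $z=0$ is
\[
-\frac1{d!}\int_0^\infty u^d\,\partial_u^{d+1}\log Z(s+u;\sigma_\pm,\E)\,du=-\log Z(s;\sigma_\pm,\E).
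\]
This proves the formula for large $s$, and the determinant provides the continuation to $\C$.
\end{proof}

\section{Functional equations for the Selberg zeta function}

\begin{proof}[Proof of Theorem \ref{T1}]
The case $\sigma=1$ is Proposition \ref{scalar}. Propositions \ref{phase} and \ref{dirac} give \eqref{FE} for $\sigma_+$, with $q$ in place of $q_{\sigma_+}$. Taking the trivial twist and using \eqref{known} and $q(0)=0$, we see that $q=q_{\sigma_+}$.

Write a general $\sigma$ as in Lemma \ref{gen}. By \eqref{transl},
\begin{align*}
Z(s;\sigma,\E)&=\prod_jZ(s+\tfrac j2;1,\E\otimes\varrho_j)\,Z(s+\tfrac j2;\sigma_+,\E\otimes\varrho_j'),\\
Z(-s;w\sigma,\E^-)&=\prod_jZ(-s-\tfrac j2;1,\E^-\otimes\varrho_j)\,Z(-s-\tfrac j2;\sigma_-,\E^-\otimes\varrho'_j),
\end{align*}
where virtual representations give quotients. This proves the meromorphic continuation. We apply the two known cases to the factors and use Lemma \ref{real} for $\sum_j\varrho_j'$. We obtain \eqref{FE} with $q_\sigma$ replaced by a real polynomial $\widetilde q_\sigma$ that does not depend on $\E$.

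To identify it, take the trivial twist again. By \eqref{known}, $\widetilde q_\sigma-q_\sigma$ is a real constant. We have $\tr\sigma(m_{\gamma^{-1}})=\overline{\tr w\sigma(m_\gamma)}$, so $\overline{Z(\bar s;\sigma)}=Z(s;w\sigma)$. The left-hand side of \eqref{FE} therefore has modulus $1$ for $s\in i\R$. The same is true of $\ee(E_{\tau(\sigma)})$ and of $\exp(\Vol(X)q_\sigma(s))$. Hence the constant is zero.
\end{proof}

\section{Functional equations for the Ruelle zeta function}

Let $T=TX\otimes\C$, with the Levi-Civita connection $\nabla^{LC}$. If $d=3$, let $\nabla^0$ be the trivial connection of a global orthonormal frame, and put
\begin{equation}\label{CS}
\varpi(X)=\exp\Big(-2\pi i\int_X\cs(\nabla^0,\nabla^{LC})\Big).
\end{equation}
The integrand is the Chern--Simons form of the first Pontryagin class. It has no component of degree one.

\begin{proof}[Proof of Theorem \ref{T2}]
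Write $\lambda_t(T)=\sum_jt^j\Lambda^jT$ and
\[
\kappa(T)=\frac d{dt}\Big|_{t=-1}\lambda_t(T)=\sum_j(-1)^{j-1}j\,\Lambda^jT.
\]
As an $M$-module, $\C^d=1+\C^{2n}$. So $\kappa(T)$ is the homogeneous bundle of an element of $R(K)$ that restricts to $\sum_p(-1)^p\Lambda^p$. We apply Theorem \ref{T1} to the factors of \eqref{RZ}, and use $\Lambda^p\cong\Lambda^{2n-p}$ and \eqref{euler}. This gives the functional equation with
\[
\varepsilon=\ee(V\otimes\kappa(T)),\qquad V=E\otimes E_{\tau(\sigma)}.
\]

Let $d\geq5$. In terms of Chern roots,
\[
\ch\kappa(T)=\sum_{j=1}^de^{x_j}\prod_{k\neq j}(1-e^{x_k}).
\]
So for any connection on a bundle of rank $d$, the form $\ch\kappa$ has no component of degree below $2(d-1)$. Since $2(d-1)>d+1$, it vanishes on $X\times[0,1]$. Applying this to a path of connections on $T$ and using \eqref{change}, we see that $\varepsilon$ can be computed with any connection on $T$.

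A complex bundle whose real rank exceeds $d$ has a nowhere vanishing section. Using this twice, we get $T\cong\C^2\oplus T'$. Choose a direct sum connection that is trivial on $\C^2$. Then $\lambda_t(T)=(1+t)^2\lambda_t(T')$ as bundles with connection. Hence $\kappa(T)=0$ and $\varepsilon=1$.

Let $d=3$. Then $\kappa(T)=3-T$, and $V$ has virtual rank $2kN$. With the connection $\nabla^0$, we have $\ee(V\otimes\kappa(T))=1$. Passing to $\nabla^{LC}$ by \eqref{change} gives $\varepsilon=\varpi(X)^{2kN}$.
\end{proof}

\section{Existence of non-flat twists}

We prove Theorem \ref{T3} by bifurcation from a simple eigenvalue, in the spirit of \cite{CR}.

Let $\mathcal H$ be a handlebody of genus $g\geq2$. By Myers \cite[Theorem 1.1]{My}, it contains a proper arc whose exterior $Y$ is irreducible, boundary-irreducible, atoroidal and anannular. By Thurston's hyperbolization theorem, $Y$ is hyperbolic with totally geodesic boundary. Let $X$ be its double and $\iota$ the reflection. Since $b_1(X)\geq g$, we obtain infinitely many manifolds. They are spin, so their fundamental groups lift to $G$.

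Choose a smooth $\iota$-invariant map $X\to Y\subset\mathcal H$ whose restriction to $Y$ is homotopic to the identity. It is surjective on fundamental groups. Let $\omega_1,\omega_2$ be the pullbacks of closed one-forms with disjoint supports, dual to two discs of a complete meridian system of $\mathcal H$. The connections $d+B_u$, where
\[
B_u=u(\omega_1H_1+\omega_2H_2),\qquad H_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad H_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
are flat and $\iota$-invariant. The image of the holonomy $\chi_u$ is generated by $e^{uH_1}$ and $e^{uH_2}$. Their commutator has trace $2-4\sinh^4u$, so $\chi_u$ is irreducible for $u>0$.

Let $\Omega^j_\pm$ be the $\iota$-even and $\iota$-odd $j$-forms with values in $\mathfrak{sl}_2(\C)$. The complex $(\Omega_+^\bullet,d_{B_u})$ computes $H^\bullet(Y;\Ad\chi_u)$. Now $\mathcal H$ retracts to a graph and is obtained from $Y$ by attaching a $2$-handle. So the exact sequence of the pair gives
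\begin{equation}\label{H2}
H^2(\Omega_+^\bullet,d_{B_u})=0.
\end{equation}
Let $\Delta_u$ be the connection Laplacian of $B_u$ on $\Omega^0_-$. Equivalently, it is the Dirichlet Laplacian on $Y$.

\begin{lem}\label{KR}
There is $u_0>0$ such that $\ker\Delta_{u_0}=\C\varphi$ with $\int_X\tr\varphi^2dx\neq0$.
\end{lem}
\begin{proof}
Let $\mathcal C\subset\mathfrak{sl}_2(\R)$ be one of the two closed convex cones on which $\det\geq0$. It is invariant under $\mathrm{SL}_2(\R)$. For real $u$, real sections lift to equivariant maps $\widetilde Y\to\mathfrak{sl}_2(\R)$, on which $\Delta_u$ acts as the scalar Laplacian.

Let $u\in[0,u_1]$, and let $C$ be large depending on $u_1$. Then $(\Delta_u+C)^{-1}$ is given by the positive Dirichlet Green function of $\widetilde Y$. It is compact and preserves the cone of $\mathcal C$-valued $L^2$-sections. It maps a $\mathcal C$-valued bump section to a section that dominates a positive multiple of it, so its spectral radius is positive. By the Krein--Rutman theorem, this radius is an eigenvalue with a $\mathcal C$-valued eigenfunction $\varphi_u$. Write $\Delta_u\varphi_u=\mu(u)\varphi_u$. The spectral radius is continuous on compact operators, so $\mu$ is continuous. Clearly $\mu(0)>0$.

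Let $u>0$, and let $\varphi\neq0$ be any $\mathcal C$-valued eigenfunction. Let $\lambda\neq0$ be a linear form that is non-negative on $\mathcal C$. If $\lambda\circ\varphi$ vanished identically on $\widetilde Y$, then $\varphi$ would take values in one boundary ray of $\mathcal C$, and $\chi_u$ would be reducible. By the strong maximum principle and Hopf's lemma, we conclude:
\begin{quote}
$(*)$ The values of $\varphi$ in the interior of $Y$, and its inward normal derivatives on $\partial Y$, lie in the interior of $\mathcal C$.
\end{quote}
In particular, $\tr\varphi^2=-2\det\varphi<0$ in the interior of $Y$. Let $\psi\neq0$ be a real eigenfunction with the same eigenvalue. The real $t$ for which $\varphi+t\psi$ is $\mathcal C$-valued form a closed interval different from $\R$. At an endpoint $(*)$ must fail, so $\varphi+t\psi=0$. Thus the eigenspace is one-dimensional.

It remains to show that $\mu(u_1)<0$ for large $u_1$. The function $\lambda\circ\varphi_u$ is a positive eigenfunction, so $\mu(u)$ is at most the first Dirichlet eigenvalue of a fixed ball in $\widetilde Y$. Fix $\gamma\in\pi_1(Y)$ with $\chi_u(\gamma)=e^{uH_1}$, and take for $\lambda$ the upper right matrix entry, with the appropriate sign. Then
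\[
\lambda(\varphi_u(\gamma x))=e^{2u}\lambda(\varphi_u(x)).
\]
If $\mu(u)\geq0$, Harnack's inequality along a fixed interior path from $x$ to $\gamma x$ bounds $e^{2u}$ by a constant depending only on $Y$ and the path. Hence $\mu(u_1)<0$ for large $u_1$, and $\mu$ has a zero $u_0>0$.
\end{proof}

\begin{lem}\label{bif}
For all small $t\in\C$, there are smooth solutions $(d+B(t),\Phi_t)$ of \eqref{bog} with $B(t)\to B_{u_0}$ and $\Phi_t=t\varphi+o(t)$, uniformly on $X$ as $t\to0$. Moreover, $\Phi_t\in\Omega_-^0$.
\end{lem}
\begin{proof}
We complete $\Omega^1_+$ and $\Omega^0_-$ in the Sobolev norm $H^3$. Since $\iota$ reverses orientation,
\[
\mathcal B(B,\Phi)=F_B-i*d_B\Phi
\]
lies in the $H^2$-completion of $\Omega_+^2$. Put $d_0=d_{B_{u_0}}$, and let $\Pi$ be the $L^2$-orthogonal projection onto the $d_0$-closed forms. By \eqref{H2} and Hodge theory, $d_0$ maps $(\ker d_0)^\perp\subset\Omega_+^1$ isomorphically onto $\Pi\Omega^2_+$. For $(u,\Phi)$ near $(u_0,0)$, with $u$ complex, the implicit function theorem gives a holomorphic map $a(u,\Phi)\in(\ker d_0)^\perp$ such that
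\[
\Pi\mathcal B(B,\Phi)=0,\qquad B=B_u+a(u,\Phi),\qquad a(u,0)=0.
\]
On $\ker\Pi$ we have $\|\beta\|_{H^2}\leq C\|d_0\beta\|_{H^1}$. So $d_B$ is injective there for $B$ near $B_{u_0}$. By the Bianchi identity, $d_B\mathcal B=i*\Delta_B\Phi$. Hence $\mathcal B=0$ if and only if
\[
\Delta_{B_u+a(u,\Phi)}\Phi=0.
\]

The linearization of this equation at $\Phi=0$ is $\Delta_u$, which has index zero. By Lemma \ref{KR}, the Lyapunov--Schmidt reduction gives
\[
\Phi=t\varphi+O\big(|t|(|t|+|u-u_0|)\big)
\]
and one holomorphic equation $t\,f(u,t)=0$. Here $f(u,0)=0$ exactly when $\Delta_u$ is not invertible. Since $\Delta_u$ is invertible at $u=0$, the analytic Fredholm theorem shows that $u_0$ is an isolated zero of $f(\cdot,0)$. By Hurwitz's theorem, $f(\cdot,t)$ has a zero $u(t)$ tending to $u_0$.

Finally, $\mathcal B=0$ and $d_0^*a=0$ form a semilinear elliptic system for $(a,\Phi)$. So the solutions are smooth.
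\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\E_t$ be the twists of Lemma \ref{bif}, with $t\neq0$ small. The field $\Phi_t$ is non-zero and vanishes on $\partial Y$. So it is not parallel, and $F\neq0$ by \eqref{bog}. The numbers
\[
I_t=\int_X\tr\Phi_t^2\,dx=t^2\Big(\int_X\tr\varphi^2dx+o(1)\Big)
\]
are non-zero and tend to $0$. Hence infinitely many $\E_t$ are pairwise non-isomorphic.

Suppose that $\E_t$ is classical for a sequence $t\to0$. List the data $(k_j,\lambda_j)$ with multiplicity $\dim\chi_j$, so that $j=1,2$. The monodromy of $\E_t^-$ at $\gamma$ is $h_{\gamma^{-1}}^{-1}$. Thus $\E_t^-$ is classical, with data $(\chi_j,-k_j,-\lambda_j)$. We compare the logarithmic derivatives of \eqref{FE} for $\E_t$ and for the $\chi_j$. By \eqref{q3}, for all $s$ and all $m\in\frac12\Z$,
\[
2\Vol(X)(s^2-m^2)+I_t=\Vol(X)\sum_{j=1}^2\big((s+\lambda_j)^2-(m+k_j)^2\big).
\]
So the two pairs are $\pm(k,\lambda)$, with $2\Vol(X)(\lambda^2-k^2)=I_t\neq0$. They are distinct, and therefore the $\chi_j$ are characters. For $\gamma\neq e$ in $[\Gamma,\Gamma]$, we get
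\[
\tr h_\gamma=z+z^{-1},\qquad z=\sigma_+(m_\gamma)^{2k}e^{-\lambda l(\gamma)}.
\]
On the other hand, $\tr h_\gamma\to\tr\chi_{u_0}(\gamma)$ as $t\to0$.

If $k=0$ along a subsequence, then $\lambda\to0$, so $\tr\chi_{u_0}=2$ on $[\Gamma,\Gamma]$. This contradicts the commutator trace $2-4\sinh^4u_0$.

Otherwise $|k|\geq\frac12$ eventually. Then $|\RE\lambda|\geq\frac14$ eventually, and
\[
|\tr\chi_{u_0}(\gamma)|\geq2\sinh(l(\gamma)/4),\qquad e\neq\gamma\in[\Gamma,\Gamma].
\]
But $\Gamma$ is not free and has trivial centre. So the kernel of $\Gamma\to\pi_1(\mathcal H)$ contains a commutator $\gamma\neq e$. All its powers have trace $2$ under $\chi_{u_0}$, which violates the inequality.

Hence $\E_t$ is not classical for any sufficiently small $t\neq0$.
\end{proof}

\end{document}
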